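\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gnp}{\mathbb{G}(n,d/n)}
\newcommand{\Gnd}{\mathbb{G}_{n,d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rt}{\tilde R}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cl}{Cl}
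\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codim}{codim}

\title{Refuting 3-Colourability of Random Graphs Takes Degree $n/d^{3\pm o(1)}$\\ in Polynomial Calculus and Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $d^{o(1)}$, the degree that polynomial calculus and Nullstellensatz need to refute that a random graph with $n$ vertices and average degree $d$ is $3$-colourable. Over any field, for both Erd\H{o}s--R\'enyi and random regular graphs, and for all $d$ from a large constant up to $n^{1/3}$, this degree lies between $\Omega(n/(d^3\log d))$ and $2^{O(\sqrt{\log d})}\,n/d^3$. The earlier lower bounds of Conneryd et al.\ decay at least exponentially in $d$.
\end{abstract}

\section{Introduction}

A random graph on $n$ vertices whose average degree $d$ is a large constant is almost never $3$-colourable, although all its small subgraphs are. This makes such graphs a natural test for methods of certifying non-colourability. Adding edges can only make certification easier, and once $d$ is much larger than $n^{1/3}$ a copy of $K_4$ provides a certificate of constant size. The question is how the difficulty falls off in between.

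We study this question for the algebraic proof systems \emph{Nullstellensatz}~\cite{BIKPP94} and \emph{polynomial calculus}~\cite{CEI96}. These systems model algorithms that encode colourings as the roots of polynomials and then look for a contradiction by linear algebra or by a Gr\"obner basis computation. The cost of such an algorithm is governed by the degree of the polynomials involved.

\subsection{Previous Work}

Beame et al.~\cite{BCMM05} proved resolution lower bounds for colouring random graphs that deteriorate only polynomially with $d$. They also showed that simple backtracking algorithms give upper bounds of a similar form. For three colours, one can branch on the colours of $O(n/d^2)$ vertices, after which the neighbourhood of the largest colour class contains an odd cycle. Sums-of-squares does much better: for large $d$ it refutes $3$-colourability of random $d$-regular graphs in degree~$2$~\cite{BKM19}.

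For polynomial calculus, linear degree lower bounds were first obtained for specially constructed graphs~\cite{LN17,AO19}. Romero and Tun\c{c}el~\cite{RT22} proved lower bounds in terms of the girth. Building on their work, Conneryd, de Rezende, Nordstr\"om, Pang and Risse~\cite{CdRNPR23} obtained the first linear lower bounds for random graphs, over every field. Their bound is $d^{-O(d)}n$ for random $d$-regular graphs with $6d^3\le\log n$, and $d^{-O(d^5)}n$ for Erd\H{o}s--R\'enyi graphs with $d^5=o(\log n)$. Conneryd, Ghannane and Pang~\cite{CGP26} carried the first of these bounds over to the cohomological consistency algorithm. The correct dependence on $d$ was left as an open problem in~\cite{CdRNPR23}.

\subsection{Our Contribution}

We solve this problem up to a factor $d^{o(1)}$. Write $\Deg_{\mathrm{PC}}(G)$ and $\Deg_{\mathrm{NS}}(G)$ for the least degree of a polynomial calculus refutation and of a Nullstellensatz refutation of the $3$-colourability of $G$.

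\begin{theorem}\label{thm:main}
There are absolute constants $c,C,d_0>0$ such that the following holds over any field. Let $d_0\le d\le n^{1/3}$, and let $G$ be a random $d$-regular graph on $n$ vertices or an Erd\H{o}s--R\'enyi graph with edge probability $d/n$. Then asymptotically almost surely
\[
\Bigl\lfloor \frac{c\,n}{d^3\log d}\Bigr\rfloor\;\le\;\Deg_{\mathrm{PC}}(G)\;\le\;\Deg_{\mathrm{NS}}(G)\;\le\;2^{C\sqrt{\log d}}\cdot\frac{n}{d^3}\,.
\]
The lower bound holds for all $d\ge2$ and for any number $k\ge3$ of colours.
\end{theorem}

For example, at edge probability $n^{-2/3-\eta}$ with $0<\eta<1/3$, both systems need degree $n^{3\eta\pm o(1)}$. So the degree is polynomially large all the way up to the exponent at which $K_4$ appears. The upper bound shows that the value $n/d^2$ suggested by backtracking is not the right one: linear algebra saves almost a factor $d$, in every characteristic.

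The lower bound follows from a deterministic statement, Theorem~\ref{thm:lower}. If every set $U$ of at most $\ell$ vertices spans at most $(3/2-\eps)|U|$ edges, then degree $\lfloor\eps\ell/3\rfloor$ is necessary. The corresponding theorem in~\cite{CdRNPR23} requires edge density $1+1/(3\Delta)$ and loses a factor $\Delta^{\chi-1}$, where $\Delta$ bounds the degrees outside a small exceptional set and $\chi$ bounds the chromatic number. Neither parameter appears in our result.

\subsection{Discussion of Proof Techniques}

\paragraph{The lower bound.}
As in~\cite{CdRNPR23}, we construct a pseudo-reduction operator~\cite{Raz98} by the method of Alekhnovich and Razborov~\cite{AR03}. Each monomial is reduced using only the axioms of a small closed vertex set $W$, and one has to show that enlarging $W$ does not change the outcome. We also follow~\cite{CdRNPR23} in proving this by a substitution, which expresses the variables of the new vertices through \emph{smaller} variables of $W$. In~\cite{RT22,CdRNPR23} this forces $W$ to contain every vertex reachable from it along a decreasing path, which is what makes the closure exponentially large in $d$.

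We avoid ordering the vertices in advance. Instead we pass to a larger set of variables, in which each vertex of colour $1$ or $2$ also chooses a \emph{time} $t$. Reading the variables in increasing order, we learn at moment $-t$ that the vertex does not have colour $3$, and at moment $+t$ which colour it has. For the lexicographic order, irreducibility of a monomial is witnessed by a number of points that does not depend on how many times are available. So there is a time $\tau$ that no witness uses, and we give this time to the new vertices. A neighbour in $W$ with time greater than $\tau$ reveals its colour before they must choose theirs. A neighbour with time less than $\tau$ excludes colour $3$ before they must commit to anything. In both cases the new vertices can respond. The bound on the number of witnesses comes from the theory of order shattering and the lex game~\cite{ARS02,FRR06}, which is used for a different purpose in~\cite{CGP26}.

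\paragraph{The upper bound.}
Suppose that $v$ has two neighbours $a$ and $b$, each adjacent to a vertex of colour $3$. If $x_{a,1}-x_{b,1}\ne0$, then $a$ and $b$ take the colours $1$ and $2$, so $v$ has colour $3$ as well. A branching argument must pay for both $a$ and $b$ to use this fact, but the polynomial $x_{a,1}-x_{b,1}$ has degree one. If $t$ vertices are known to have colour $3$, then a monomial in $K$ of their neighbours $a$ is a term of about $t\cdot Kd^3/n$ such relations. For $K\gg n/d^3$ this is much more than $t$. We show that, in a sense expressed by dimensions of subspaces, the relations can stand in for that many vertices of known colour. After $\sqrt{\log d}$ rounds there are enough of them to give a contradiction.

Multiplying sparse relations by many monomials is familiar from the Kikuchi method~\cite{WEM19}. There one uses matrix Chernoff bounds~\cite{AW02,Tro12}, which are not available over arbitrary fields. We prove an elementary substitute, in the spirit of Karger's theorem on sampling from matroids~\cite{Kar98}.

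\subsection{Outline of This Paper}

Section~\ref{sec:prelim} contains preliminaries. We define our closure in Section~\ref{sec:closure} and prove the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:covers} develops the sampling bound, which is used for the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} lists open problems. Calculations concerning random graphs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is an arbitrary field and $\log$ is the binary logarithm. We write $F+v$ for $F\cup\{v\}$.

\subsection{Proof Complexity and Graph Colouring}

For a graph $G=(V,E)$, the system $\Col(G,k)$ consists of the \emph{axioms}
\[
\sum_{i=1}^k x_{v,i}-1,\qquad x_{v,i}x_{v,i'}\ \ (i\ne i'),\qquad x_{v,i}^2-x_{v,i},\qquad x_{u,i}x_{v,i}\ \ (uv\in E),
\]
where $v\in V$ and $i,i'\in[k]$. A \emph{Nullstellensatz refutation} is an identity $\sum_j g_jf_j=1$ in which the $f_j$ are axioms, and its degree is $\max_j\deg(g_jf_j)$. A \emph{polynomial calculus refutation} derives $1$ from the axioms by taking linear combinations and multiplying by variables, and its degree is the largest degree of a line. Thus $\Deg_{\mathrm{PC}}\le\Deg_{\mathrm{NS}}$.

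For the upper bound we view polynomials as functions on $[3]^V$, with $x_{v,i}$ indicating that $v$ has colour $i$. A \emph{partial colouring} is a map $\alpha$ from a set $\dom\alpha\subseteq V$ to $[3]$. We put $|\alpha|=|\dom\alpha|$ and $x_\alpha=\prod_{v\in\dom\alpha}x_{v,\alpha(v)}$. Let $\cI_D$ be the span of the functions $x_\alpha$ such that $|\alpha|\le D$ and $\alpha$ makes some edge monochromatic. Then $x_\beta\,\cI_D\subseteq\cI_{D+|\beta|}$. Moreover, $\cI_D$ contains every function that depends only on a set $Y$ of at most $D$ vertices and vanishes on all proper colourings of $G[Y]$.

\begin{observation}\label{obs:ns}
If $1\in\cI_D$, then $\Deg_{\mathrm{NS}}(G)\le D$.
\end{observation}
\begin{proof}
There is a polynomial $1-\sum_\alpha c_\alpha x_\alpha$ of degree at most $D$ that vanishes on $[3]^V$ and in which each $x_\alpha$ is a multiple of an edge axiom. Using the other axioms, and without raising the degree, we can eliminate first every $x_{v,3}$ and then every product of two variables of the same vertex. The monomials that remain are linearly independent on $[3]^V$, so the result is zero.
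\end{proof}

\subsection{Algebra Background}

Consider multilinear polynomials in Boolean variables $y_1\prec\dots\prec y_r$, multiplied modulo $y_i^2=y_i$. We order monomials \emph{lexicographically}: $m\prec m'$ if the largest variable occurring in exactly one of them occurs in $m'$. A monomial is \emph{reducible over} $\Omega\subseteq\{0,1\}^r$ if it agrees on $\Omega$ with a linear combination of smaller monomials, and \emph{irreducible} otherwise. The irreducible monomials form a basis of the functions on $\Omega$. The \emph{reduction} of a polynomial over $\Omega$ is its expansion in this basis.

The next lemma is implicit in~\cite{ARS02,FRR06}.

\begin{lemma}\label{lem:witness}
If $m$ is irreducible over $\Omega$, then it is irreducible over some $\Omega'\subseteq\Omega$ with $|\Omega'|\le2^{\deg m}$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If $y_r$ does not occur in $m$, then it occurs in no smaller monomial. So only the projection of $\Omega$ to the first $r-1$ coordinates matters, and we lift each point of a witness set for the projection.

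Otherwise $m=m'y_r$. Let $\Omega^\cap$ be the set of points in $\{0,1\}^{r-1}$ both of whose extensions lie in $\Omega$. A polynomial $f(y_1,\dots,y_{r-1})$ vanishes on $\Omega^\cap$ if and only if $y_rf+g$ vanishes on $\Omega$ for some $g(y_1,\dots,y_{r-1})$. Hence $m$ is irreducible over $\Omega$ exactly when $m'$ is irreducible over $\Omega^\cap$. Take a witness set $\Omega''\subseteq\Omega^\cap$ for $m'$ and put $\Omega'=\Omega''\times\{0,1\}$.
\end{proof}

\subsection{Graph Theory}

We write $N(X)$ for the set of vertices with a neighbour in $X$, write $N_W(u)$ for the set of neighbours of $u$ in $W$, and write $E(U)$ for the set of edges inside $U$. As in~\cite{CdRNPR23}, a graph is \emph{$(\ell,\delta)$-sparse} if $|E(U)|\le(1+\delta)|U|$ whenever $|U|\le\ell$. The Erd\H{o}s--R\'enyi distribution is denoted by $\Gnp$ and the uniform distribution on $d$-regular graphs by $\Gnd$. We abbreviate ``asymptotically almost surely'' to a.a.s. The following lemma is proved in Appendix~\ref{app:sparse}.

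\begin{lemma}[Sparsity lemma]\label{lem:sparse}
Let $2\le d=o(n^{1/3})$, $\ell=36^{-4}n/d^3$ and $\eps=1/(4\log d)$. A graph sampled from $\Gnp$ or $\Gnd$ is a.a.s.\ $(\ell,1/2-\eps)$-sparse.
\end{lemma}

\section{Closure for Graph Colouring}\label{sec:closure}

In this section and the next, $G=(V,E)$ is an $(\ell,1/2-\eps)$-sparse graph on $n$ vertices, where $0<\eps\le1/2$.

\begin{definition}[Closure]
A non-empty set $X\subseteq V\setminus W$ is \emph{dense over $W$} if $|X|\le\ell/2$ and
\[
|N_X(u)|+2\,|N_W(u)|\ge3\qquad\text{for all }u\in X .
\]
The set $W$ is \emph{closed} if no set is dense over it. The \emph{closure} $\Cl(S)$ is the smallest closed set containing $S$.
\end{definition}

\begin{lemma}\label{lem:closure}
Every set $S$ has a closure. If $|S|\le\eps\ell/3$, then $|\Cl(S)|\le3|S|/(2\eps)\le\ell/2$.
\end{lemma}
\begin{proof}
Start with $W=S$, and keep adding a set that is dense over $W$ until $W$ is closed. If $X$ is dense over $W$ and $W'\supseteq W$, then $X\setminus W'$ is empty or dense over $W'$. So the process never leaves a closed superset of $S$, and it ends at the smallest one.

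Adding $X$ to $W$ adds $\frac12\sum_{u\in X}(|N_X(u)|+2|N_W(u)|)\ge\frac32|X|$ edges. Hence $|E(W)|\ge\frac32(|W|-|S|)$ at all times. If $|W|\le\ell/2$ before a step, then $|W|\le\ell$ after it, and sparsity gives $|W|\le3|S|/(2\eps)\le\ell/2$. The bound follows by induction.
\end{proof}

The next lemma adapts the classical greedy partition of a $2$-degenerate graph into an independent set and a forest.

\begin{lemma}\label{lem:forest}
Let $O\subseteq W\subseteq U$, where $W$ is closed and $|U|\le\ell/2$. Then there is an independent set $I\subseteq U\setminus W$ such that
\begin{enumerate}
\item for every edge $uw$ with $u\in U\setminus W$ and $w\in W$, we have $u\in I$ if and only if $w\in O$;
\item the graph $G[U\setminus(W\cup I)]$ is a forest, and each of its trees is joined to $W$ by at most one edge.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the size of $X=U\setminus W$. If $X$ is non-empty, then it contains a vertex $u$ with $|N_X(u)|+2|N_W(u)|\le2$. Take a set $I$ for $U\setminus\{u\}$.

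If $u$ has a neighbour $w\in W$, then it has no other neighbour in $U$, and we add $u$ to $I$ exactly when $w\in O$. Otherwise $u$ has at most two neighbours, all in $X$. If none of them is in $I$, we add $u$ to $I$. If one of them is, then $u$ joins the forest as a leaf or as an isolated vertex.
\end{proof}

\section{A Lower Bound for 3-Colourability on Sparse Graphs}\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $G$ be $(\ell,1/2-\eps)$-sparse, where $0<\eps\le1/2$, and let $k\ge3$. Over any field, every polynomial calculus refutation of $\Col(G,k)$ has degree at least $\lfloor\eps\ell/3\rfloor$.
\end{theorem}

Before proving the theorem, we deduce the first inequality of Theorem~\ref{thm:main}.

\begin{corollary}[Lower bound for random graphs]
There is an absolute constant $c>0$ such that for $d\ge2$, $k\ge3$ and $G$ sampled from $\Gnp$ or $\Gnd$, a.a.s.\ every polynomial calculus refutation of $\Col(G,k)$ has degree at least $\lfloor cn/(d^3\log d)\rfloor$.
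\end{corollary}
\begin{proof}
The statement is empty unless $d^3\log d\le cn$, in which case $d=o(n^{1/3})$. Now combine Lemma~\ref{lem:sparse} with Theorem~\ref{thm:lower}.
\end{proof}

By~\cite{IPS99}, a degree lower bound $D$ for $\Col(G,3)$ implies that refutations have size $\exp(\Omega((D-2)^2/n))$. We therefore also obtain the size lower bound $\exp(\Omega(n/(d^6\log^2d)))$.

\subsection{Proof of the Lower Bound}

Let $T=n2^n+1$. A \emph{timed colouring} of $W\subseteq V$ is a proper $3$-colouring of $G[W]$ together with a \emph{time} in $[T]$ for each vertex of colour $1$ or $2$. Vertices of colour $3$ have no time. We encode a timed colouring by Boolean variables
\[
y_{v,t}=[\,v\text{ has time }t\,],\qquad z_{v,t}=[\,v\text{ has time }t\text{ and colour }1\,].
\]
Let $\Omega(W)$ be the set of assignments to the variables of $W$ that arise in this way. We order the variables in blocks,
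\begin{equation}\label{eq:order}
y_{\cdot,1}\prec y_{\cdot,2}\prec\dots\prec y_{\cdot,T}\prec z_{\cdot,T}\prec\dots\prec z_{\cdot,2}\prec z_{\cdot,1},
\end{equation}
with any fixed order inside each block. A polynomial is \emph{over $W$} if it mentions only vertices in $W$. For such a polynomial $f$, let $R_W(f)$ be its reduction over $\Omega(W)$ in the lexicographic order.

\begin{lemma}[Reducibility lemma]\label{lem:reducibility}
Let $W\subseteq U$, where $W$ is closed and $|U|\le\ell/2$. Every monomial over $W$ that is irreducible over $\Omega(W)$ is irreducible over $\Omega(U)$.
\end{lemma}

We first show how the lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a monomial $m$, let $V(m)$ be the set of vertices it mentions. Define $\Rt(m)=R_{\Cl(V(m))}(m)$ on monomials in the variables $y$ and $z$, and extend $\Rt$ linearly. We claim that
\begin{equation}\label{eq:local}
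\Rt(f)=R_U(f)\qquad\text{if $U$ is closed, $|U|\le\ell/2$ and $f$ is over $U$.}
\end{equation}
Indeed, for a monomial $m$ over $U$ we have $W=\Cl(V(m))\subseteq U$. The polynomial $R_W(m)$ agrees with $m$ on $\Omega(U)$, and its monomials are irreducible over $\Omega(U)$ by Lemma~\ref{lem:reducibility}. So it equals $R_U(m)$.

Let $f\mapsto\hat f$ be the ring homomorphism given by
\[
\hat x_{v,1}=\sum_t z_{v,t},\qquad \hat x_{v,2}=\sum_t(y_{v,t}-z_{v,t}),\qquad \hat x_{v,3}=1-\sum_t y_{v,t},\qquad \hat x_{v,i}=0\quad(i>3).
\]
Suppose that there is a refutation of degree $D$ with $D+1\le\eps\ell/3$. Since no axiom is constant, $D\ge1$. By Lemma~\ref{lem:closure}, any $D+1$ vertices have a closure of size at most $\ell/2$. We show by induction that $\Rt(\hat f)=0$ for every line $f$.

An axiom $f$ mentions at most two vertices. If $U$ is their closure, then $\hat f$ vanishes on $\Omega(U)$, so $\Rt(\hat f)=0$ by~\eqref{eq:local}. Linear combinations pose no problem. For the multiplication rule, let $m$ be a monomial of a line $f$, let $x$ be a variable, and put $U=\Cl(V(xm))$. Then~\eqref{eq:local} gives
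\[
\Rt(\hat x\hat m)=R_U(\hat x\hat m)=R_U\bigl(\hat x\,R_U(\hat m)\bigr)=\Rt\bigl(\hat x\,\Rt(\hat m)\bigr).
\]
Summing over the monomials of $f$, we get $\Rt(\hat x\hat f)=\Rt(\hat x\,\Rt(\hat f))=0$. By~\eqref{eq:local}, replacing $x^2$ by $x$ in $xm$ does not change $\Rt(\hat x\hat m)$, so the argument also applies if lines are multilinearised for free.

Finally, $\Cl(\emptyset)=\emptyset$ by Lemma~\ref{lem:closure}, and $\Omega(\emptyset)$ is a single point. Hence $\Rt(1)=1$, and $1$ is not a line of the refutation. This is a contradiction.
\end{proof}

\subsection{The Reducibility Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reducibility}]
Let $m$ be irreducible over $\Omega(W)$. On $\Omega(W)$, the product of two variables of the same vertex is $0$ or equals one of the two. So $m$ has at most one variable per vertex, and $\deg m\le n$. By Lemma~\ref{lem:witness}, $m$ is irreducible over a set $\Omega'\subseteq\Omega(W)$ of at most $2^n$ points. These points use at most $n2^n<T$ times. Fix a time $\tau$ that none of them uses.

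For each $O\subseteq W$, fix a set $I(O)$ as in Lemma~\ref{lem:forest}. Given any Boolean assignment to the variables of $W$, we colour $U\setminus W$ as follows.
\begin{enumerate}
\item Let $O$ be the set of $w\in W$ such that $y_{w,t}=1$ for some $t<\tau$. Give colour $3$ to the vertices of $I(O)$, and give time $\tau$ to all other vertices of $U\setminus W$.
\item Colour each tree of $G[U\setminus(W\cup I(O))]$ properly with colours $1$ and $2$. If the tree has no edge to $W$, use a colouring fixed in advance. If it has an edge $uw$ with $w\in W$, give $u$ colour $2$ if $z_{w,t}=1$ for some $t>\tau$, and colour $1$ otherwise.
\end{enumerate}

This extends every point of $\Omega'$ to a point of $\Omega(U)$. To see this, it suffices to check the edges $uw$ with $u\in U\setminus W$ and $w\in W$. If $u\in I(O)$, then $w\in O$, so $w$ has a time and its colour is not $3$. If $u\notin I(O)$, then $w\notin O$. As $w$ does not have time $\tau$, it either has colour $3$ or has a time greater than $\tau$. So $u$ gets colour $2$ if $w$ has colour $1$, and it gets colour $1$ otherwise.

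Now consider the value of each variable of a vertex $u\in U\setminus W$ as a function of the variables of $W$. The variables with $t\ne\tau$ are zero. The variable $y_{u,\tau}$ depends only on the $y_{w,t}$ with $t<\tau$. The variable $z_{u,\tau}$ depends only on these and on the $z_{w,t}$ with $t>\tau$. By~\eqref{eq:order}, we have thus defined a substitution $\rho$ that replaces every variable of $U\setminus W$ by a multilinear polynomial in strictly smaller variables of $W$.

This substitution turns any monomial $m'$ into a linear combination of monomials that are at most $m'$. Indeed, if some variable of $m'$ is replaced, then the largest such variable disappears and no larger variable is introduced. Suppose that $m$ agrees on $\Omega(U)$ with a linear combination of smaller monomials. Applying $\rho$, which fixes $m$, we find that $m$ agrees on $\Omega'$ with a linear combination of smaller monomials over $W$. This contradicts the choice of $\Omega'$.
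\end{proof}

\section{Covers by Random Subspaces}\label{sec:covers}

We now prepare for the upper bound. All vector spaces in this section are finite-dimensional. The following notion is a form of the dimension condition in the Brascamp--Lieb inequality~\cite{BCCT08}.

\begin{definition}[Cover]
A finite family $(\cA_i)$ of subspaces of $\cA$ is a \emph{$t$-cover} of $\cA$ if every linear map $\phi$ defined on $\cA$ satisfies
\[
\sum_i\dim\phi(\cA_i)\ge t\cdot\dim\phi(\cA).
\]
\end{definition}

A $t$-cover with $t>0$ spans $\cA$, as one sees by taking $\phi$ to be the quotient by $\sum_i\cA_i$. It is immediate that $t$-covers are preserved under linear maps and under enlarging their members within $\cA$. Deleting $s$ members from a $t$-cover leaves a $(t-s)$-cover.

\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}
\item[(a)] Let $\cB\subseteq\cA$. If $(\cA_i\cap\cB)$ is a $t$-cover of $\cB$ and the images of the $\cA_i$ form a $t$-cover of $\cA/\cB$, then $(\cA_i)$ is a $t$-cover of $\cA$.
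\item[(b)] If $(\cA^\lambda_i)_i$ is a $t$-cover of $\cA^\lambda$ for each $\lambda$, then $(\sum_\lambda\cA_i^\lambda)_i$ is a $t$-cover of $\sum_\lambda\cA^\lambda$.
\item[(c)] If $\cA$ is a sum of subspaces each of which lies in at least $t$ of the $\cA_i$, then $(\cA_i)$ is a $t$-cover of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $\dim\phi(\cA_i)\ge\dim\phi(\cA_i\cap\cB)+\dim\bigl(\phi(\cA_i+\cB)/\phi(\cB)\bigr)$, and sum over $i$. Part (b) follows from (a) by induction, taking $\cB$ to be one of the summands. Part (c) follows from (b).
\end{proof}

Say that a random subspace $\cJ\subseteq\cA$ has \emph{weight} $\omega$ if $\E\dim\phi(\cJ)\ge\omega\dim\phi(\cA)$ for every fixed linear map $\phi$. In the next two proofs we write $r(\cV)=\dim\phi(\cV)$. This function is submodular: $r(\cV+\cV')+r(\cV\cap\cV')\le r(\cV)+r(\cV')$.

\begin{lemma}[Thinning lemma]\label{lem:thin}
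Let $(\cA_i)$ be a $t$-cover of $\cA$, and let $S$ contain each index independently with probability $p$. Then $\sum_{i\in S}\cA_i$ has weight $\frac12\min\{1,pt\}$.
\end{lemma}
\begin{proof}
Let $\cV=\sum_{i\in S}\cA_i$ and $\cV_{-i}=\sum_{j\in S\setminus\{i\}}\cA_j$. By submodularity, $r(\cV)\ge\sum_{i\in S}\bigl(r(\cV_{-i}+\cA_i)-r(\cV_{-i})\bigr)$. The space $\cV_{-i}$ is independent of the event $i\in S$ and is contained in $\cV$. Hence
\[
\E\,r(\cV)\ge p\,\E\sum_i\bigl(r(\cV+\cA_i)-r(\cV)\bigr)\ge pt\,\bigl(r(\cA)-\E\,r(\cV)\bigr).
\]
The last step applies the cover property to $\phi$ followed by the quotient by $\phi(\cV)$. So $\cV$ has weight $pt/(1+pt)$.
\end{proof}

\begin{lemma}[Sampling lemma]\label{lem:sample}
Let $\cJ_1,\dots,\cJ_m$ be independent random subspaces of $\cA$ whose weights sum to at least $4t>0$. Then they form a $t$-cover of $\cA$, except with probability at most $e^{-t}\dim\cA$.
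\end{lemma}
\begin{proof}
We maintain a chain $\cA=\cV_0\supseteq\cV_1\supseteq\cV_2\supseteq\cdots$, starting from $\cV_j=0$ for all $j\ge1$. We process the subspaces one at a time. When processing $\cJ$, we simultaneously replace each $\cV_j$ with $j\ge1$ by
\[
\cV_j'=\cV_j+(\cJ\cap\cV_{j-1}).
\]
The new spaces again form a chain. For every $\phi$, submodularity gives
\begin{equation}\label{eq:step}
r(\cV'_j)-r(\cV_j)\le r(\cJ\cap\cV_{j-1})-r(\cJ\cap\cV_j),
\end{equation}
with equality when $\phi$ is the identity. Summing over $j$ shows that $\sum_{j\ge1}r(\cV_j)$ grows by at most $r(\cJ)$. Therefore the family is a $t$-cover if $\cV_{\lceil t\rceil}=\cA$ at the end.

Consider the potential $\Phi=\sum_{j\ge1}2^{-j}\codim\cV_j$, which initially equals $\dim\cA$. Let $e_j$ be the dimension of the image of $\cJ$ in $\cA/\cV_j$, so that $e_0=0$. By the equality case of~\eqref{eq:step}, processing $\cJ$ decreases $\Phi$ by
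\[
\sum_{j\ge1}2^{-j}(e_j-e_{j-1})=\frac12\sum_{j\ge1}2^{-j}e_j .
\]
If $\cJ$ has weight $\omega$, then conditioned on the earlier steps this decrease has expectation at least $\omega\Phi/2$. Hence $\E\,\Phi\le e^{-2t}\dim\cA$ at the end. If $\cV_{\lceil t\rceil}\ne\cA$, then $\Phi\ge2^{-t}$, and Markov's inequality finishes the proof.
\end{proof}

\section{An Upper Bound for 3-Colourability on Random Graphs}\label{sec:upper}

\begin{theorem}[Upper bound]\label{thm:upper}
There is an absolute constant $d_1$ such that the following holds over any field. Let $d_1\le d\le n^{1/3}$ and $h=\lceil\sqrt{\log d}\,\rceil$. If $G$ is sampled from $\Gnp$, then $\Deg_{\mathrm{NS}}(G)\le2^{11h}n/d^3$, except with probability at most $\exp(-2^hn/d^3)$.
\end{theorem}

The failure probability tends to zero uniformly over this range of $d$. We transfer the result to regular graphs in Appendix~\ref{app:regular}, which completes the proof of Theorem~\ref{thm:main}.

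From now on $d$ is sufficiently large. We use freely that $\log d\le h^2$ and $2^{O(h)}=d^{o(1)}$. Put
\[
p=d/n,\qquad K=\lceil2^{8h}n/d^3\rceil,\qquad K_j=6^{h-j}K\quad(0\le j\le h),\qquad L=\lfloor n/(2h+1)\rfloor.
\]
Then
\begin{equation}\label{eq:params}
2^h\frac n{d^3}\le K_0\le\frac{2^{11h}}{10}\cdot\frac n{d^3}\le\frac n{d^2},\qquad Lp\ge\frac d{4h},\qquad L^2p^3K\ge\frac{2^{8h}}{16h^2}.
\end{equation}
Fix disjoint vertex sets $V_0,U_1,V_1,\dots,U_h,V_h$, each of size $L$.

Call a number \emph{moderate} if it is at most $\exp(O(K_0\log d))$. Since $n/K_0\le d^3$, the number of partial colourings of at most $10K_0$ vertices is moderate. We say that an event holds \emph{with overwhelming probability} if it fails with probability at most a moderate number times $\exp(-2^hK_0)$. An intersection of moderately many such events is again such an event, and so it fails with probability at most $e^{-K_0}$.

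\subsection{Functions That Force a Colour}

We define spaces of functions $\cJ_j(F)$ for $F\subseteq V_j$ and $\cP_j(F)$ for $F\subseteq U_j$. Informally, a function in $\cJ_j(F)$ is non-zero only when all of $F$ has colour $3$, and a function in $\cP_j(F)$ is non-zero only when $F$ avoids colour $3$.

The space $\cJ_0(F)$ is spanned by the products $\prod_{w\in S}x_{w,3}$ with $F\subseteq S\subseteq V_0$ and $|S|=K_0$. For $j\ge1$, let
\[
\cP_j(F)=\sum_{F'\subseteq V_{j-1}:\ F\subseteq N(F')}\cJ_{j-1}(F').
\]
For $Z\subseteq U_j$ and a pair of integers $q=(q_1,q_2)$, let
\begin{equation}\label{eq:M}
\cM_j(Z,q)=\sum_\alpha x_\alpha\,\cP_j(Z\cup\dom\alpha).
\end{equation}
Here $\alpha$ ranges over the partial colourings inside $U_j\setminus Z$ that use colour $1$ exactly $q_1$ times, colour $2$ exactly $q_2$ times, and colour $3$ not at all. An empty sum is the zero space.

A \emph{test} on two distinct vertices $a,b$ is one of the functions $\pm(x_{a,1}-x_{b,1})$, which have \emph{type} $(1,0)$, or one of $x_{a,1}x_{b,2}$ and $x_{a,2}x_{b,1}$, which have type $(1,1)$. A test vanishes when $a$ and $b$ have the same colour. A \emph{frame} for $F\subseteq V_j$ assigns to each $v\in F$ a test on two neighbours of $v$ in $U_j$, with disjoint pairs for different $v$. Given a frame, let $\Pi$ be the product of its tests, let $Z$ be the union of its pairs, and let $q$ be $(2K_j,2K_j)$ minus the sum of the types. We define
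\[
\cJ_j(F)=\sum_{\text{frames for }F}\Pi\cdot\cM_j(Z,q).
\]

By definition, $\cP_j(F)$ and $\cJ_0(F)$ can only shrink as $F$ grows. For a test $\pi$ on $a,b\in U_j\setminus Z$, expanding $\pi$ into monomials therefore gives
\begin{equation}\label{eq:mono}
\pi\cdot\cM_j\bigl(Z\cup\{a,b\},\,q-\mathrm{type}(\pi)\bigr)\subseteq\cM_j(Z,q).
\end{equation}
It follows that $\cJ_j(F)$ also shrinks as $F$ grows. In particular, the sum defining $\cP_j(F)$ may be restricted to sets $F'$ with $|F'|\le|F|$. For $q_1,q_2\le2K_j$, all these spaces consist of polynomials of degree at most $K_0+4\sum_{j\ge1}K_j\le2K_0$, so they have moderate dimension.

\begin{lemma}\label{lem:sound}
If $vv'$ is an edge inside $V_h$, then $\cJ_h(\{v,v'\})\subseteq\cI_{3K_0}$.
\end{lemma}
\begin{proof}
We show by induction that, for $|F|\le K_j$, the space $\cJ_j(F)$ is spanned by functions $f$ with the following property. There is a set $Y\supseteq F$ of at most $K_0+6(K_1+\dots+K_j)\le3K_0$ vertices such that $f$ depends only on $Y$, and every proper colouring of $G[Y]$ with $f\ne0$ gives colour $3$ to all of $F$. Taking $F=\{v,v'\}$ then proves the lemma.

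The case $j=0$ is clear. For $j\ge1$, consider a generator $f=\Pi\,x_\alpha f'$. The set $P=Z\cup\dom\alpha$ has at most $4K_j+|F|\le5K_j$ elements. We may assume that $f'\in\cJ_{j-1}(F')$, where $P\subseteq N(F')$ and $|F'|\le5K_j\le K_{j-1}$, and that $f'$ has the property with a set $Y'$. Put $Y=Y'\cup P\cup F$. In a proper colouring of $G[Y]$ with $f\ne0$, the set $F'$ has colour $3$, so $P$ uses only colours $1$ and $2$. Every test is non-zero, so every vertex of $F$ has neighbours of both these colours.
\end{proof}

\subsection{Proof of the Upper Bound}

The proof rests on two lemmas. We prove the first in Section~\ref{sec:covering}. The second is a routine calculation, given in Appendix~\ref{app:expansion}.

\begin{lemma}[Covering lemma]\label{lem:covering}
With overwhelming probability, $\cJ_h(\emptyset)\subseteq\cI_{3K_0}$.
\end{lemma}

\begin{lemma}[Expansion lemma]\label{lem:expansion}
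With overwhelming probability, the following holds for all $j\in[h]$, all $F\subseteq V_{j-1}$ with $|F|\ge K$, and all $Z\subseteq V$ with $|Z|\le K_0$. There is a set $P\subseteq(U_j\cap N(F))\setminus Z$ such that
\begin{enumerate}
\item $P$ is connected in the graph that joins two vertices when they have a common neighbour in $V_j\setminus Z$;
\item $G[N(P)]$ contains an odd cycle.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume the conclusions of both lemmas. By Observation~\ref{obs:ns} and~\eqref{eq:params}, it suffices to show that $1\in\cI_{10K_0}$.

A \emph{tower} is a partial colouring built as follows. Begin with a set $F_0\subseteq V_0$ of $K_0$ vertices of colour $3$. Then, for $j=1,\dots,h$ in turn, add $2K_j$ vertex-disjoint \emph{cherries}, one at a time. A cherry at level $j$ is a path $avb$ with $v\in V_j$ and $a,b\in U_j\cap N(F_{j-1})$, in which $a$, $v$ and $b$ have colours $1$, $3$ and $2$. The centres $v$ at level $j$ form the set $F_j$. The construction may stop after any number $s$ of cherries. The tower is \emph{complete} if $s=\sum_{j\ge1}2K_j$, a number that is at most $K_0/2$.

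We prove the following claim by downward induction on $s$.
\begin{quote}
If $\alpha$ extends a tower with $s$ cherries and $|\alpha|\le3K_0+8s$, then $x_\alpha\in\cI_{10K_0}$.
\end{quote}
This is enough. The function $1$ is the sum of $x_\alpha$ over all colourings $\alpha$ of $3K_0$ fixed vertices of $V_0$. Up to a permutation of the colours, which preserves $\cI_{10K_0}$, each such $\alpha$ extends a tower with no cherries.

Suppose first that the tower is complete. Let $g_0=\prod_{w\in F_0}x_{w,3}$, and let $g_j$ be $g_{j-1}$ times the product of $x_{a,1}x_{b,2}$ over the cherries at level $j$. These tests form a frame for $F_j$ with $q=(0,0)$, so $g_j\in\cJ_j(F_j)$ by induction on $j$. Hence $g_h\in\cJ_h(\emptyset)\subseteq\cI_{3K_0}$. Since $|\alpha|\le7K_0$, we get $x_\alpha=x_\alpha g_h\in\cI_{10K_0}$.

Now suppose that the next cherry is to be added at level $j$. Let $Z$ consist of the vertices of the cherries already at that level, so that $|Z|\le6K_j\le K_0$. Take the set $P$ given by Lemma~\ref{lem:expansion} for $F_{j-1}$ and $Z$. Let $\cL$ be spanned by $\cI_{|\alpha|+8}$ and by the functions $x_\beta$ such that $|\beta|\le|\alpha|+8$ and $\beta$ extends a tower with $s+1$ cherries. By the induction hypothesis it suffices to show that $x_\alpha\in\cL$.

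Fix $u_0\in P$. We have $x_\alpha x_{u_0,3}\in\cL$, because $u_0$ has a neighbour in $F_{j-1}$. It remains to treat $x_\alpha x_{u_0,1}$ and $x_\alpha x_{u_0,2}$. The two arguments are symmetric, so let $\theta=x_\alpha x_{u_0,1}$.

Let $g$ be any function of at most four vertices, and let $a,b\in P$ have a common neighbour $v\in V_j\setminus Z$. The function $\theta g\,(x_{a,1}-x_{b,1})$ can be expanded in the colourings of $\dom\alpha$ and at most eight further vertices, including $v$. Every proper colouring that occurs in this expansion extends $\alpha$ and makes $a,v,b$ a new cherry. So the function lies in $\cL$. Summing along a path from $u_0$, we obtain
\begin{equation}\label{eq:equal}
\theta g\,(1-x_{u,1})\in\cL\qquad\text{for all }u\in P.
\end{equation}

Let $w_0,w_1,\dots,w_\lambda=w_0$ be an odd cycle in $G[N(P)]$, and put
\[
f_i=(2x_{w_0,2}-1)(x_{w_i,2}+x_{w_{i+1},2}-1).
\]
Choose neighbours $u,u'\in P$ of $w_i$ and $w_{i+1}$. Then
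\[
\theta f_i=\theta f_i\,(1-x_{u,1})+\theta f_i\,x_{u,1}(1-x_{u',1})+\theta f_i\,x_{u,1}x_{u',1}.
\]
The first two terms lie in $\cL$ by~\eqref{eq:equal}. The third lies in $\cI_{|\alpha|+8}$: if $u$ and $u'$ have colour $1$ in a proper colouring, then exactly one of $w_i$ and $w_{i+1}$ has colour $2$. Finally, since $\lambda$ is odd,
\[
\sum_{i=0}^{\lambda-1}(-1)^if_i=(2x_{w_0,2}-1)^2=1
\]
in every characteristic. Hence $\theta\in\cL$, and the claim follows.
\end{proof}

\subsection{The Covering Lemma}\label{sec:covering}

\begin{proof}[Proof of Lemma~\ref{lem:covering}]
Define
\[
t_0=K_0,\qquad s_j=\min\{t_j,\,n/d^2\},\qquad t'_j=Lp\,s_{j-1}/8,\qquad t_j=2^{7h}s_{j-1}.
\]
By~\eqref{eq:params}, every $s_j$ is at least $K_0$, so $t_j$ and $t_j'$ are at least $2^hK_0$ for $j\ge1$. Since $2^{7h(h-1)}\ge d$, we have $s_{h-1}=n/d^2$. We expose the edges between consecutive layers in order, and show that the following statements hold with overwhelming probability.
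\begin{itemize}
\item[$(\mathrm J_j)$] For $F\subseteq V_j$ with $|F|\le K_j$, the family $(\cJ_j(F+v))_{v\in V_j}$ is a $t_j$-cover of $\cJ_j(F)$.
\item[$(\mathrm P_j)$] For $F\subseteq U_j$ with $|F|\le K_{j-1}$, the family $(\cP_j(F+u))_{u\in U_j}$ is a $t'_j$-cover of $\cP_j(F)$.
\end{itemize}
Statement $(\mathrm J_0)$ follows from Lemma~\ref{lem:rules}(c), since the generator $\prod_{w\in S}x_{w,3}$ lies in $\cJ_0(F+v)$ for all $v\in S$.

\medskip\noindent\emph{From $(\mathrm J_{j-1})$ to $(\mathrm P_j)$.}
Fix $F'\subseteq V_{j-1}$ with $|F'|\le K_{j-1}$, and expose the edges between $V_{j-1}$ and $U_j$. The subspaces
\[
\sum_{w\in N_{V_{j-1}}(u)}\cJ_{j-1}(F'+w),\qquad u\in U_j,
\]
of $\cJ_{j-1}(F')$ are independent. By Lemma~\ref{lem:thin}, each has weight $ps_{j-1}/2$. By Lemma~\ref{lem:sample}, with overwhelming probability they form a $t'_j$-cover, and this holds for all $F'$ at once. If $F\subseteq N(F')$, then the subspace indexed by $u$ lies in $\cP_j(F+u)$. Summing over $F'$ with Lemma~\ref{lem:rules}(b) gives $(\mathrm P_j)$.

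\medskip\noindent\emph{From $(\mathrm P_j)$ to $(\mathrm J_j)$.}
Fix $Z\subseteq U_j$ with $|Z|\le2K_j$, and fix $q$ with $K_j\le q_1,q_2\le2K_j$. Write $\cM=\cM_j(Z,q)$. For distinct $a,b\in U_j\setminus Z$, put
\[
\cM^b=\sum_\alpha x_\alpha\,\cP_j(Z\cup\dom\alpha\cup\{b\}),\qquad
\cM^{ab}=\sum_{\pi}\pi\cdot\cM_j\bigl(Z\cup\{a,b\},\,q-\mathrm{type}(\pi)\bigr),
\]
where $\alpha$ ranges as in~\eqref{eq:M} and $\pi$ ranges over the tests on $a,b$. Let $\cM^{bb}=0$. As in~\eqref{eq:mono}, we have $\cM^{ab}\subseteq\cM^b\subseteq\cM$. We establish two covering properties.

First, $(\cM^b)_b$ is a $(t'_j/2)$-cover of $\cM$. Indeed, $|Z\cup\dom\alpha|\le6K_j=K_{j-1}$, so $(\mathrm P_j)$ applies to each summand of~\eqref{eq:M}. Discarding the indices in $Z$ costs at most $2K_j\le t_j'/2$, and Lemma~\ref{lem:rules}(b) applies.

Second, for each $b$ the family $(\cM^{ab})_a$ is a $K_j$-cover of $\cM^b$. Let $\cB$ be the sum of those summands of $\cM^b$ for which $b\in\dom\alpha$. Such a summand lies in $\cM^{ab}$ for each of the at least $K_j$ vertices $a\in\dom\alpha$ with $\alpha(a)\ne\alpha(b)$, by a test of type $(1,1)$. Now suppose that $b\notin\dom\alpha$. For each of the at least $K_j$ vertices $a$ with $\alpha(a)=1$, write $x_\alpha=x_{a,1}x_{\alpha'}$, where $a\notin\dom\alpha'$. For $f\in\cP_j(Z\cup\dom\alpha\cup\{b\})$ we have
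\[
x_\alpha f=(x_{a,1}-x_{b,1})\,x_{\alpha'}f+x_{b,1}\,x_{\alpha'}f\in\cM^{ab}+\cB .
\]
So Lemma~\ref{lem:rules}(c) applies both in $\cB$ and in $\cM^b/\cB$, and Lemma~\ref{lem:rules}(a) gives the second property.

Now expose the edges between $U_j$ and $V_j$. We may assume that the neighbourhood of each $v\in V_j$ contains two independent random sets $A_v,B_v\subseteq U_j\setminus Z$, each of which includes every vertex independently with probability $p/2$. Put
\[
\cM_v=\sum_{a\in A_v,\ b\in B_v}\cM^{ab}.
\]
By the first property and Lemma~\ref{lem:thin}, the space $\sum_{b\in B_v}\cM^b$ has weight $pt'_j/8$ in $\cM$. Here we use that $pt_j'\le1$. Given $B_v$, the second property and Lemma~\ref{lem:rules}(b) show that this space has the $K$-cover $(\sum_{b\in B_v}\cM^{ab})_a$. So $\cM_v$ has weight $pK/4$ in it, again by Lemma~\ref{lem:thin}. The spaces $\cM_v$ are independent, and by~\eqref{eq:params} their weights in $\cM$ sum to
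\[
L\cdot\frac{pK}4\cdot\frac{pt'_j}8=\frac{L^2p^3K}{256}\,s_{j-1}\ge4t_j .
\]
By Lemma~\ref{lem:sample}, with overwhelming probability they form a $t_j$-cover of $\cM$. This holds for all of the moderately many choices of $Z$ and $q$ at once.

Finally, let $|F|\le K_j$ and take a frame for $F$. Its parameters $Z$ and $q$ are in the range just treated, so $(\Pi\cM_v)_v$ is a $t_j$-cover of $\Pi\cM$. We have $\Pi\cM_v\subseteq\cJ_j(F+v)$. This is trivial for $v\in F$, and for $v\notin F$ it follows by adding a test for $v$ to the frame. Summing over all frames gives $(\mathrm J_j)$.

\medskip\noindent\emph{The edges inside $V_h$.}
Applying $(\mathrm J_h)$ twice, we see that the spaces $\cJ_h(\{v,v'\})$, indexed by unordered pairs of distinct vertices, form a $t_h(t_h-1)/2$-cover of $\cJ_h(\emptyset)$. In particular, they form a $(t_h^2/4)$-cover. Since $t_h=2^{7h}n/d^2$, the number $m=\lfloor pt_h^2/4\rfloor$ is at least $8\cdot2^hK_0$.

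The edges inside $V_h$ have not yet been exposed. We may assume that $G[V_h]$ contains $m$ independent random graphs with edge probability $p/m$. By Lemma~\ref{lem:thin}, the sum of the spaces $\cJ_h(\{v,v'\})$ over the edges of any one of them has weight $1/2$. By Lemma~\ref{lem:sample}, with overwhelming probability these $m$ sums form an $(m/8)$-cover, and so they span $\cJ_h(\emptyset)$. Each of them lies in $\cI_{3K_0}$ by Lemma~\ref{lem:sound}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} determines the exponent of $d$, but it does not determine the degree up to a constant factor. The logarithm in the lower bound comes from the growth of the closure. The factor $2^{O(\sqrt{\log d})}$ in the upper bound comes from paying a constant factor in each of $\sqrt{\log d}$ rounds. We do not know whether either factor is necessary.

For $k\ge4$ colours our lower bound remains valid, but we prove no matching upper bound, and we expect the true exponent to be smaller than $3$. We have also not determined the optimal proof size. Counting monomials in our refutation gives size $\exp(n/d^{3-o(1)})$ for $d\le n^{1/3}$, while the size--degree relation gives only $\exp(n/d^{6+o(1)})$ as a lower bound.

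The timed colourings of Section~\ref{sec:lower} remove the need for a good ordering of the vertices, at the price of many auxiliary variables, which are free as far as degree is concerned. It would be interesting to know whether they help with other problems where finding such an ordering is the obstacle.

\appendix

\section{Random Graphs Are Sparse}\label{app:sparse}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We first check that in both models, any given set $F$ of at most $dn/8$ edges is present with probability at most $(2d/n)^{|F|}$. This is clear for $\Gnp$. For $\Gnd$ we use a standard switching argument.

Let $uv\notin F$, and consider a $d$-regular graph containing $F$ and $uv$. Choose an oriented edge $xy$ outside $F$ such that $x$ is neither equal nor adjacent to $u$, and $y$ is neither equal nor adjacent to $v$. There are at least $dn-2|F|-2d(d+1)\ge dn/2$ choices. Replacing $uv$ and $xy$ by $ux$ and $vy$ gives a $d$-regular graph containing $F$, and each graph arises in at most $d^2$ ways. So, given $F$, the edge $uv$ is present with probability at most $2d/n$. The bound follows by induction on $|F|$.

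For $s\le\ell$, put $r=\lceil(3/2-\eps)s\rceil$, so that $s\le r\le2s$. The probability that some $s$ vertices span at least $r$ edges is at most
\[
\binom ns\binom{\binom s2}{r}\Bigl(\frac{2d}n\Bigr)^r
\le\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{esd}n\Bigr)^{(3/2-\eps)s}
\le\Bigl(e^{5/2}\,d^{2\eps}\Bigl(\frac{sd^3}n\Bigr)^{1/2-\eps}\Bigr)^s .
\]
As $d^{2\eps}=\sqrt2$ and $\eps\le1/4$, this is at most $\bigl(\frac12(s/\ell)^{1/4}\bigr)^s$. The sum over $s\le\ell$ is $O(\ell^{-1/4})=o(1)$.
\end{proof}

\section{Random Graphs Expand}\label{app:expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Let $M=\lfloor LpK/16\rfloor$. By~\eqref{eq:params} we have $M\ge2^hK_0$ and $Lp^2M\ge2^{7h}$, and also $pK\le pM\le1$. There are at most $(ed^3)^s$ vertex sets of any given size $s\ge K$. A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. Union bounds now show that the following hold for all $j$ with overwhelming probability.
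\begin{enumerate}
\item Any $K$ vertices of $V_{j-1}$ have at least $4M$ neighbours in $U_j$. Here the mean is at least $LpK/2\ge8M$.
\item Any two disjoint sets of $M$ vertices of $U_j$ have more than $K_0$ vertices of $V_j$ adjacent to both. Here the mean is at least $L(pM/2)^2\ge2^{7h}M/4$.
\item Any $M$ vertices of $U_j$ have at least $LpM/4$ neighbours in $V_j$. Here the mean is at least $LpM/2\ge dM/(8h)$.
\item There is no independent set of size $s=\lceil LpM/8\rceil$. A given set is independent with probability at most $e^{-ps(s-1)/2}$, and $ps\ge2^{7h}/8$.
\end{enumerate}
Given $F$ and $Z$, the set $(U_j\cap N(F))\setminus Z$ has at least $3M$ elements by item~1. Join two of them if they have a common neighbour in $V_j\setminus Z$. If all components had fewer than $M$ vertices, we could group them into two sets of at least $M$ vertices each, contradicting item~2. So there is a component $P$ with $|P|\ge M$. By items~3 and~4, the graph $G[N(P)]$ is not bipartite.
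\end{proof}

\section{The Upper Bound for Random Regular Graphs}\label{app:regular}

We deduce the upper bound of Theorem~\ref{thm:main} for $\Gnd$ from Theorem~\ref{thm:upper}. A refutation for a subgraph is also a refutation for the whole graph, so it suffices to find a suitable Erd\H{o}s--R\'enyi subgraph.

Dudek, Frieze, Ruci\'nski and \v{S}ileikis~\cite[Theorem~1]{DFRS17} show that for $\log n\ll d\ll n$, the graph $\Gnd$ can be coupled so as to contain a.a.s.\ a uniformly random graph with $(1-o(1))dn/2$ edges. It can therefore be coupled so as to contain $\mathbb G(n,d/(2n))$ a.a.s., which settles the case $d>n^{1/6}$.

For $d\le n^{1/6}$ we use the configuration model. Each vertex has $d$ slots, the $dn$ slots are drawn one by one in uniformly random order, and draws $2i-1$ and $2i$ form an edge. The resulting multigraph $G^*$ is simple with probability $e^{-O(d^2)}$~\cite{MW91}, and conditioned on this it has the distribution $\Gnd$. Since $d^2=o(n/d^3)$, it suffices to show that $G^*$ contains a subgraph with a refutation of the required degree, except with probability $e^{-\Omega(n/d^3)}$.

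Let $\xi_1,\xi_2,\dots$ be independent, where $\xi_i$ equals each vertex with probability $1/(2n)$ and is blank otherwise. A vertex with at least $d/2$ unused slots is drawn next with probability at least $1/(2n)$. So we can couple the draws in such a way that draw $i$ belongs to $\xi_i$ whenever $\xi_i$ is such a vertex. Let $m$ be an independent Poisson variable with mean $dn/32$. The pairs $\xi_{2i-1}\xi_{2i}$ with $i\le m$ that consist of two distinct vertices form an Erd\H{o}s--R\'enyi graph $H$ with edge probability $p'=1-e^{-d/(64n)}$.

Let $B$ be the set of vertices with more than $d/2$ slots among the first $dn/8$ draws, and let $b=\lceil n/d^3\rceil$. Except with probability $e^{-\Omega(dn)}$ we have $m\le dn/16$, and then $H-B\subseteq G^*$. Any $s$ given slots all occur among the first $dn/8$ draws with probability at most $8^{-s}$. Hence, for large $d$,
\[
\Pr[\,|B|\ge b\,]\le\binom nb2^{db}\,8^{-db/2}\le(ed^3)^b\,2^{-db/2}\le e^{-b}.
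\]
For each fixed set $B'$ of size $b$, the graph $H-B'$ is an Erd\H{o}s--R\'enyi graph on $n-b$ vertices, and $p'(n-b)$ lies between $d/100$ and $d/64$. By Theorem~\ref{thm:upper} it has a refutation of degree $2^{O(\sqrt{\log d})}n/d^3$, except with probability $\exp(-2^{\Omega(\sqrt{\log d})}b)$. A union bound over the at most $(ed^3)^b$ choices of $B'$ completes the proof.

\end{document}
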